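\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{reptheorem}[1]{\renewcommand{\repname}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title[Khinchine's theorem for Gauss-invariant measures]{An exact Khinchine theorem for Gauss-invariant measures with finite Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

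\begin{abstract}
Fishman, Simmons, and Urba\'nski proved that a Gauss-invariant measure with finite Lyapunov exponent is extremal, and they obtained a Khinchine-type theorem for the Ahlfors regular conformal measures of the Gauss map. We extend both results using a single series, built from the distribution of the approximation coefficients. For every invariant measure this series gives a convergence theorem. For every nonatomic R\'enyi (quasi-Bernoulli) measure with finite Lyapunov exponent and every nonincreasing $\psi$, the $\psi$-approximable numbers have measure zero or one according as the series converges or diverges. No regularity, doubling, or further moment condition is assumed. Finiteness of the Lyapunov exponent is also necessary for this dichotomy, and without it even the zero--one law can fail for a Bernoulli measure.
\end{abstract}
\maketitle

\section{Introduction}

\begin{definition}
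Given $\psi:\N\to(0,\infty)$, let $W(\psi)$ be the set of \emph{$\psi$-approximable} numbers, that is, of irrationals $x\in[0,1]$ such that $|x-p/q|\le\psi(q)$ for infinitely many reduced fractions $p/q$. Call $\psi$ \emph{admissible} if $q^{2-\kappa}\psi(q)$ is nonincreasing for some $\kappa\ge0$.
\end{definition}

Every nonincreasing $\psi$ is admissible, with $\kappa=2$, and for such $\psi$ it does not matter whether fractions are required to be reduced. Khinchine's original hypothesis is $\kappa=0$. The idea of allowing any $\kappa$ goes back to Duffin and Schaeffer \cite{DS}, who also showed that Khinchine's theorem is false for unrestricted $\psi$.

\smallskip
{\bf Convention.} We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. An \emph{invariant measure} is a Borel probability measure on $[0,1]\setminus\Q$ preserved by the Gauss map $G(x)=1/x-\lfloor1/x\rfloor$.

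\subsection{Extremality and a convergence theorem}
A measure $\mu$ is \emph{extremal} if $\mu(W(q^{-2-\varepsilon}))=0$ for all $\varepsilon>0$. Fishman, Simmons, and Urba\'nski \cite[Theorem 2.1]{FSU} proved that an invariant measure is extremal when its Lyapunov exponent $\chi_\mu=\int\log|G'|\,d\mu$ is finite. We ask for the measure of $W(\psi)$ for every admissible $\psi$.

\begin{definition}
Let $\mu$ be invariant. Extend the continued fraction entries of a $\mu$-random number $[0;a_0,a_1,\ldots]$ to a stationary sequence $(a_n)_{n\in\Z}$, with law $\PP$. Put
\[
\theta_n=a_n+[0;a_{n+1},a_{n+2},\ldots]+[0;a_{n-1},a_{n-2},\ldots],\qquad D_\mu(t)=\PP(1/\theta_0\le t).
\]
\end{definition}

For the Gauss measure, $D_\mu$ is the Doeblin--Lenstra distribution \cite{BJW}. In general
\begin{equation}\label{Dbounds}
\mu([0,t])\le D_\mu(t)\le\mu\big([0,t/(1-t)]\big)\qquad(0<t<1).
\end{equation}
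Our first result is elementary, and needs no hypothesis on the measure.

\begin{reptheorem}{thmconv}
Let $\mu$ be invariant and $\psi$ admissible. If $\sum_qD_\mu(cq^2\psi(q))/q$ converges for some $c>1$, then $\mu(W(\psi))=0$.
\end{reptheorem}

By \eqref{Dbounds}, for $\psi(q)=q^{-2-\varepsilon}$ this series converges exactly when $\chi_\mu<\infty$. So the extremality theorem of \cite{FSU} is the case of power functions.

\subsection{The dichotomy}
For a finite word $w$ of positive integers, let $\mu(w)$ be the measure of the set of numbers whose expansion begins with $w$.

\begin{definition}
An invariant measure is a \emph{R\'enyi measure} if, uniformly over all words $u,v$,
\begin{equation}\label{renyi}
\mu(uv)\asymp\mu(u)\mu(v).
\end{equation}
\end{definition}

This includes all Bernoulli measures and all invariant Gibbs measures for the full shift on any set of entries $I\subset\N$. Our main result says that for these measures the condition $\chi_\mu<\infty$ gives the whole of Khinchine's theorem, with no loss in the constant.

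\begin{reptheorem}{thmmain}
Let $\mu$ be a nonatomic R\'enyi measure with $\chi_\mu<\infty$, and let $\psi$ be admissible. Then $\mu(W(\psi))$ is $0$ or $1$ according as the series
\begin{equation}\label{series}
\sum_{q=1}^\infty\frac{D_\mu(q^2\psi(q))}{q}
\end{equation}
converges or diverges.
\end{reptheorem}

One would like to drop the hypothesis on $\chi_\mu$ as well. This is impossible, even if \eqref{series} is replaced by some other criterion.

\begin{reptheorem}{thmsharp}
\textup{(a)} For every R\'enyi measure with $\chi_\mu=\infty$ there is $\psi$, with $q^2\psi(q)$ nonincreasing, such that \eqref{series} diverges and $\mu(W(\psi))=0$.

\textup{(b)} There are a Bernoulli measure $\mu$ and a function $\psi$, with $q\psi(q)$ nonincreasing, such that $\mu(W(\psi))=1/2$.
\end{reptheorem}

Two earlier results are close to Theorem \ref{thmmain}. The first is \cite[Theorem 6.1]{FSU}. Let $J_I$ be the set of irrationals with all entries in $I$, and let $h$ be its Hausdorff dimension. When $J_I$ carries an $h$-conformal measure, the equivalent invariant measure $\mu_I$ gives a word over $I$ with denominator $q$ mass comparable to $q^{-2h}$ \cite[\S3]{FSU}, so $\mu_I$ is a R\'enyi measure. The cited theorem is the dichotomy for $\mu_I$ with the series $\sum q^{2h-1}\psi(q)^h$, assuming that $I$ is infinite, $\mu_I$ is Ahlfors regular, and $q^2\psi(q)$ is nonincreasing. In that situation $D_{\mu_I}(t)\asymp t^h$ on $(0,1]$ by \cite[Theorem 5.5]{FSU}. Hence Theorem \ref{thmmain} contains this result. It extends it to every nonincreasing $\psi$, and to every $\mu_I$ with $\#I\ge2$ and $\sum_{i\in I}i^{-2h}\log i<\infty$.

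The second is the dichotomy of Aaronson and Nakada \cite[Theorem 5.1]{AN}. They assume less mixing than we do, namely ergodicity and the upper bound in \eqref{renyi}, but they require $\mu$ to be doubling at $0$. They also prove that a continued fraction mixing measure with $\chi_\mu=\infty$ is carried by the Liouville numbers. In both earlier dichotomies the series is insensitive to multiplying $\psi$ by a constant, so the proofs can afford to lose constants. For general R\'enyi measures no such loss is allowed.

\begin{example}
Let $I=\{k!:k\in\N\}$. Then $\mu_I$ exists and $\chi_{\mu_I}<\infty$ \cite[\S3]{FSU}. Split $\N$ into consecutive blocks, with $\sum1/q\asymp(k!)^{2h}/k$ on the $k$th, and put $q^2\psi(q)=1/k!$ there. That block contributes $\asymp1/k$ to \eqref{series}. For $c\psi$ with $c<1$ it contributes $O(k^{-1-2h})$. Thus $W(\psi)$ has full measure, while $W(c\psi)$ is null for every $c<1$.
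\end{example}

Kleinbock, Lindenstrauss, and Weiss \cite[Question 10.1]{KLW} asked whether friendly measures satisfy a zero--one law for nonincreasing $\psi$, and whether the classical series $\sum q\psi(q)$ decides it. Both answers are negative in general \cite{FSU}, and positive for self-similar measures \cite{BHZ}. For the measures considered here, both questions can now be answered completely.

\begin{corollary}
Let $\mu$ be as in Theorem \ref{thmmain}. Then $\mu(W(\psi))\in\{0,1\}$ for every nonincreasing $\psi$. The series $\sum q\psi(q)$ decides the value for all such $\psi$ if and only if $\mu([0,t])\asymp t$ on $(0,1]$.
\end{corollary}
\begin{proof}
By \eqref{Dbounds} the last condition means $D_\mu(t)\asymp t$. If it holds, the two series converge together (both diverge when $q^2\psi(q)\ge1$ infinitely often). If it fails, take $t_j\downarrow0$ with $D_\mu(t_j)/t_j\ge2^j$ for all $j$, or $\le2^{-j}$ for all $j$. Put $q^2\psi(q)=t_j$ on consecutive blocks with $\sum1/q\asymp1/\max(t_j,D_\mu(t_j))$. Then exactly one of the two series diverges.
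\end{proof}

\begin{remark}
Ergodicity cannot replace \eqref{renyi} in Theorem \ref{thmmain}. Concatenate independent blocks, each consisting of $2^k$ copies of the entry $k$ with probability $3\cdot4^{-k}$, and let $\mu$ be the stationary version. It is ergodic, with $\PP(a_0\ge k)\asymp2^{-k}$. If $\psi(q)=1/(q^2\log_2\log q)$ for large $q$, then \eqref{series} diverges. But almost surely the $n$th block has $k\le\frac23\log_2n$ for large $n$, so $W(\psi)$ is null.
\end{remark}

The proof of Theorem \ref{thmmain} has to overcome two difficulties. First, for a given large entry, the values of $\log q_n$ which produce a $\psi$-approximation may form a union of extremely short intervals. We therefore need to control $\log q_n$ at exponentially small scales, with only a first moment available. Second, the events $\{\theta_n\ge t\}$ depend on entries on both sides of $n$. Events of that kind can cluster enough to defeat the Borel--Cantelli lemma (see \cite{CK}), and we must show that these do not.

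Section \ref{secconv} fixes notation and proves Theorem \ref{thmconv}. Section \ref{secrenyi} collects basic estimates for R\'enyi measures. Sections \ref{secsmooth} and \ref{secpair} treat the two difficulties just described, and Sections \ref{secmain} and \ref{secsharp} prove Theorems \ref{thmmain} and \ref{thmsharp}.

Sections \ref{secsmooth}, \ref{secpair}, and \ref{secsharp} rest only on Sections \ref{secconv} and \ref{secrenyi}, and may be read in any order. Section \ref{secmain} uses everything before it.

\section{Proof of Theorem \ref{thmconv}}\label{secconv}

This section is devoted to the following statement.

\begin{theorem}\label{thmconv}
Let $\mu$ be invariant and $\psi$ admissible. If $\sum_qD_\mu(cq^2\psi(q))/q$ converges for some $c>1$, then $\mu(W(\psi))=0$.
\end{theorem}

For a word $w=w_0\cdots w_{n-1}$, write $|w|=n$, let $\bar w$ be its reversal, and put
\[
g_w(x)=[0;w_0,\ldots,w_{n-1}+x],\quad S_w=g_w([0,1]),\quad x(w)=g_w(0),\quad y(w)=x(\bar w).
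\]
For the empty word, $g_w$ is the identity. Let $q(w)$ be the denominator of $x(w)$, and $\ell(w)=\log q(w)$. The convergents $p_n/q_n$ of $x=[0;a_0,a_1,\ldots]$ have $q_n=q(a_0\cdots a_{n-1})$. We use the following standard facts freely (see \cite{Khi}):
\begin{gather}
q(\bar w)=q(w),\qquad q(uv)=q(u)q(v)\big(1+y(u)x(v)\big),\notag\\
\tfrac14q(w)^{-2}\le|g_w'|\le q(w)^{-2},\qquad |S_w|\ge\tfrac12q(w)^{-2},\notag\\
q_n\le q_{n+1}\le(1+a_n)q_n,\qquad q_{n+2}\ge2q_n,\qquad q_n\ge2^{(n-1)/2},\label{growth}\\
|x-p_n/q_n|=\frac1{q_n^2\vartheta_n(x)},\quad\text{where }\ \vartheta_n(x)=\frac1{G^nx}+y(a_0\cdots a_{n-1}).\notag
\end{gather}
By \eqref{growth}, an interval of bounded length contains $\log q_n$ for only boundedly many $n$.

On two-sided sequences put $x_n=[0;a_n,a_{n+1},\ldots]$ and $y_n=[0;a_{n-1},a_{n-2},\ldots]$. Then $\theta_n=1/x_n+y_n$ and $|\theta_n-\vartheta_n(x_0)|\le q_n^{-2}$. Write
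\[
\Delta(t)=\PP(\theta_0\ge t)=D_\mu(1/t).
\]

Fix $\kappa\ge0$. A \emph{threshold} is a function $\phi:\R\to(0,\infty]$ such that $e^{\kappa s}\phi(s)$ is nondecreasing. To an admissible $\psi$ we attach the threshold
\begin{equation}\label{phi}
\phi(s)=e^{-\kappa s}Q^{\kappa-2}/\psi(Q),\qquad Q=\lceil e^s\rceil.
\end{equation}
Then $\phi(\log q)=1/(q^2\psi(q))$. So $|x-p_n/q_n|\le\psi(q_n)$ if and only if
\begin{equation}\label{hit}
\vartheta_n(x)\ge\phi(\log q_n).
\end{equation}

\begin{lemma}\label{lemlegendre}
If \eqref{series} converges, then every $x\in W(\psi)$ satisfies \eqref{hit} for infinitely many $n$.
\end{lemma}
\begin{proof}
By Borel's theorem, one of any three consecutive $\vartheta_n$ exceeds $\sqrt5$. Passing to the limit gives $\max(\theta_0,\theta_1,\theta_2)\ge\sqrt5$, so $D_\mu(1/\sqrt5)\ge1/3$. If $Q^2\psi(Q)\ge1/2$, then $q^2\psi(q)\ge(q/Q)^\kappa/2\ge1/\sqrt5$ for $c_0Q\le q\le Q$, where $c_0<1$ depends only on $\kappa$. For large $Q$, these $q$ contribute at least a fixed amount to \eqref{series}. Hence $q^2\psi(q)<1/2$ for all large $q$. By Legendre's theorem, all but finitely many of the approximating fractions are convergents.
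\end{proof}

\begin{proof}[Proof of Theorem \ref{thmconv}]
Choose $h>0$ with $e^{(2\kappa+1)h}\le c$. For large $i$ let $Q_i=\{q:(i-1)h<\log q\le ih\}$ and $t_i=\max_{q\in Q_i}\phi(\log q)/c$. If $x_0$ satisfies \eqref{hit} and $ih\le\log q_n<(i+1)h$, then $\theta_n\ge e^{-h}\vartheta_n(x_0)\ge t_i$. By stationarity and \eqref{growth}, the expected number of such $n$ is at most
\[
\sum_n\PP\big(\theta_0\ge t_i,\ ih\le\ell(a_{-n}\cdots a_{-1})<(i+1)h\big)\lesssim\Delta(t_i)\lesssim\sum_{q\in Q_i}\frac{D_\mu(cq^2\psi(q))}q.
\]
This is summable in $i$. The Borel--Cantelli lemma and Lemma \ref{lemlegendre} finish the proof.
\end{proof}

\section{R\'enyi measures}\label{secrenyi}

Until the end of Section \ref{secmain}, $\mu$ is a nonatomic R\'enyi measure with $\chi_\mu<\infty$. Constants may depend on $\mu$ and $\kappa$, but not on the threshold $\phi$.

\subsection{Quasi-independence}
By \eqref{renyi},
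\begin{equation}\label{qi}
\PP(A\cap B)\asymp\PP(A)\PP(B)\quad\text{for }A\in\sigma(a_i:i<n),\ B\in\sigma(a_i:i\ge n).
\end{equation}
The law $\mu^*$ of $y_0$ has $\mu^*(w)=\mu(\bar w)$, so it satisfies the same hypotheses as $\mu$. The law of $(x_0,y_0)$ is comparable to $\mu\times\mu^*$. An invariant set $E$ has $\mu(S_w\cap E)\gtrsim\mu(w)\mu(E)$ for all $w$, so $\mu$ is ergodic.

The alphabet $I=\{a:\mu(a)>0\}$ has at least two letters. Each of two fixed letters follows any word with conditional probability bounded below, so there is $\rho\in(0,1)$ with
\begin{equation}\label{rho}
\mu(w)\le\rho^{|w|}.
\end{equation}
So far we have not used $\chi_\mu<\infty$.

\subsection{Consequences of a finite Lyapunov exponent}
The function $F(r)=\PP(\log(1+a_0)>r)$ is integrable on $(0,\infty)$. Hence so is the nonincreasing function
\[
\omega(r)=\sum_{j\ge1}\rho^jF\big(r/(2j)\big).
\]

\begin{lemma}\label{lemomega}
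Let $r\ge0$.
\begin{itemize}
\item[(a)] For each $j\ge1$, select at most four words of length $j-1$. The set of $x$ which, for some $j$, begin with a selected word of length $j-1$ and have $\log q_j>r/2$ has measure $O(\omega(r))$.
\item[(b)] Every interval of length $e^{-r}$ has measure $O(\omega(r))$.
\item[(c)] The probability that no $\log q_n$ lies in $[r,r+R]$ tends to $0$ as $R\to\infty$, uniformly in $r$.
\end{itemize}
The same statements hold for $\mu^*$.
\end{lemma}
\begin{proof}
(a) One of the first $j$ entries has $\log(1+a_i)>r/(2j)$. Whether it is a letter of the selected word or the next entry, \eqref{renyi} and \eqref{rho} bound the contribution of that word by $O(\rho^jF(r/(2j)))$.

(b) For $x$ in the interval, let $j$ be the first index with $\log q_j>r/2$. The cylinder of order $j-1$ containing $x$ has length at least $e^{-r}/2$. For each $j$ at most four cylinders arise in this way, so (a) applies.

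(c) If the interval is missed, the last $n$ with $\log q_n<r$ has $\log q_n\in[r-i-1,r-i)$ and $\log(1+a_n)>R+i$ for some integer $i\ge0$. By \eqref{qi} and \eqref{growth}, this has probability $O(\sum_iF(R+i))$.
\end{proof}

Suppose $0\le\delta\lesssim e^{-r}$. For any $t$ and any $y\in[0,1]$, the set $\{x\in(0,1):te^{-\delta}\le1/x+y<t\}$ is an interval of length at most $2(e^\delta-1)$. So it has measure $O(\omega(r))$. Integrating in $y$ gives
\begin{equation}\label{Deltacont}
\Delta(te^{-\delta})-\Delta(t)\lesssim\omega(r).
\end{equation}
In particular $\Delta$ is continuous. The function \eqref{phi} varies by a factor $1+O(1/q)$ on $(\log(q-1),\log q]$, and $\sum\omega(\log q)/q<\infty$. Therefore
\begin{equation}\label{integral}
\text{\eqref{series} converges}\iff\int_0^\infty\Delta(\phi(s))\,ds<\infty.
\end{equation}

For any threshold $\phi$, put
\[
H(s,y)=\mu\{x:1/x+y\ge\phi(s)\}.
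\]
If $s'\le s$ and $1/x+y\ge\phi(s)$, then $1/x+y'\ge e^{-|y-y'|-\kappa(s-s')}\phi(s')$. The same interval estimate therefore gives
\begin{equation}\label{Hcont}
H(s,y)\le H(s',y')+O(\omega(r))\quad\text{if }0\le s-s'\lesssim e^{-r}\text{ and }|y-y'|\lesssim e^{-r}.
\end{equation}

\subsection{The action of words}
For $(s,y)\in\R\times[0,1]$ define
\begin{equation}\label{action}
(s,y)\cdot w=\big(s+\ell(w)+\log(1+y\,x(w)),\ g_{\bar w}(y)\big).
\end{equation}
The first coordinate equals $s-\frac12\log|g_{\bar w}'(y)|$, so this is a right action by the chain rule. The second coordinate is within $q(w)^{-2}$ of $y(w)$, and $(0,0)\cdot w=(\ell(w),y(w))$. On two-sided sequences define $s_n$, for $n\ge0$, by
\[
(0,y_0)\cdot a_0\cdots a_{n-1}=(s_n,y_n).
\]
Then $s_n$ is a nonnegative additive cocycle over the shift, and $0\le s_n-\log q_n\le\log2$.

\section{Denominators at exponentially small scales}\label{secsmooth}

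\subsection{A bilinear estimate}
For irrational $x\in[0,1]$ and $j\ge1$, let $w_j(x)$ be the shortest prefix of its expansion with denominator at least $2^j$. Call the level $j$ \emph{bad} for $x$ if $q(w_j(x))>K2^j$, and \emph{good} otherwise. By \eqref{growth}, the number of bad levels $j\le J$ is at most
\[
\sum_{n=0}^{2J}2\log_2(1+a_n)\,\mathbf 1_{\{1+a_n>K\}}.
\]
Fix $K$ so large that each summand has mean less than $1/100$. By Lemma \ref{lemomega}(c), we may also require that each level is bad with probability at most $1/4$, under both $\mu$ and $\mu^*$. The ergodic theorem gives $J_0$ and Borel sets $X,X^*$, with $\mu(X),\mu^*(X^*)\ge7/8$, whose points have at most $J/40$ bad levels $j\le J$ for every $J\ge J_0$.

\begin{lemma}\label{lembilinear}
There is $\beta>0$ such that, for all Borel functions with $|f|,|g|\le1$ and all $\xi\in\R$,
\[
\left|\int_{X^*}\int_Xf(x)g(y)(1+xy)^{i\xi}\,d\mu(x)\,d\mu^*(y)\right|\lesssim(1+|\xi|)^{-\beta}.
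\]
\end{lemma}

This is a fractal uncertainty principle. Such estimates were proved for Ahlfors regular measures by Dyatlov and Jin \cite{DJ}, using Dolgopyat's method \cite{Dol}, and for doubling measures by Backus, Leng, and Tao \cite{BLT}. Our measures need not be doubling, so we give a proof. Its scheme, a fixed gain in $L^2$ at each pair of complementary scales, comes from \cite{DJ}.

\begin{proof}
Let $B$ be a large integer, to be chosen independently of $\xi$. We may assume that $|\xi|$ is large. Define $J$ by $1/4<|\xi|4^{-J}\le1$, and let $m=\lfloor J/B\rfloor-1\ge J/(2B)$.

\emph{Step 1: choice of levels.} For $\tau\in\{0,\ldots,B-1\}$ consider the levels $j_k=\tau+kB$, $1\le k\le m$, which lie in $[1,J-1]$. For $x\in X$, there are at most $B/5$ values of $\tau$ for which more than $m/4$ of the $j_k$ are bad. The same holds for $y\in X^*$ and the levels $J-j_k$. Split $X$ and $X^*$ into at most $2^B$ pieces each, according to the set of exceptional $\tau$, and treat each pair of pieces separately. Thus we may fix $\tau$, integrate over all of $[0,1]^2$, and assume the following: at most $m/4$ of the $j_k$ are bad wherever $f\ne0$, and at most $m/4$ of the $J-j_k$ are bad wherever $g\ne0$.

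\emph{Step 2: a simpler phase.} Let $x^{(k)}$ and $y^{(k)}$ be the convergents of $x$ and $y$ given by the words $w_{j_k}(x)$ and $w_{J-j_k}(y)$. Put $x^{(m+1)}=x$ and $y^{(0)}=y$. Let $\Phi(x,y)=\xi\log(1+xy)$ and
\[
\Psi(x,y)=\sum_{k=1}^m\Phi(x^{(k+1)},y^{(k-1)})-\sum_{k=2}^m\Phi(x^{(k)},y^{(k-1)}).
\]
Telescoping gives
\begin{equation}\label{telescope}
\Phi-\Psi=\sum_{k=1}^{m-1}\xi\int_{x^{(k+1)}}^x\int_{y^{(k)}}^{y^{(k-1)}}\frac{dy'\,dx'}{(1+x'y')^2}.
\end{equation}
For a function of $(x,y)$, let $\|\cdot\|_\otimes$ be the infimum of $\sum|c_n|$ over its expansions $\sum c_nf_n(x)g_n(y)$ with Borel $|f_n|,|g_n|\le1$. This norm is submultiplicative. With $U=2x-1$ and $V=2y-1$ we have $1+xy=\frac54\big(1+\frac{U+V+UV}5\big)$, so
\[
\|(1+xy)^{-2}\|_\otimes\le\tfrac{16}{25}\big(1-\tfrac35\big)^{-2}=4.
\]
Each term of \eqref{telescope} therefore has norm at most $4|\xi|4^{-j_{k+1}}4^{-(J-j_k)}\le4^{1-B}$. Hence
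\begin{equation}\label{schur}
\|e^{i(\Phi-\Psi)}\|_\otimes\le\exp(4^{1-B}m).
\end{equation}

\emph{Step 3: the gain at one level.} Fix $k$, and fix the words $u=w_{j_k}(x)$ and $v=w_{J-j_k}(y)$, of positive measure. Give $S_u$ and $S_v$ the normalized restrictions of $\mu$ and $\mu^*$. The operator $T:L^2(S_u)\to L^2(S_v)$ with kernel $\exp(i\Phi(x^{(k+1)},y^{(k-1)}))$ has norm at most $1$. We claim that $\|T\|\le1-c$ if both levels are good, where $c\in(0,1)$ does not depend on $B$ once $B$ is large.

Take independent random points $x,\tilde x\in S_u$ and $y,\tilde y\in S_v$. Then
\[
\|T\|^4\le\operatorname{tr}\big((T^*T)^2\big)=\EE\cos\Xi,\qquad
\Xi=\xi\int_{\tilde x^{(k+1)}}^{x^{(k+1)}}\int_{\tilde y^{(k-1)}}^{y^{(k-1)}}\frac{dy'\,dx'}{(1+x'y')^2},
\]
and $|\Xi|\le|\xi|\,|S_u|\,|S_v|\le1$. Fix, once and for all, two words $z,z'$ over $I$ with $S_z\cap S_{z'}=\emptyset$. With probability $\gtrsim1$ we have $x\in S_{uz}$, $\tilde x\in S_{uz'}$, $y\in S_{vz}$, and $\tilde y\in S_{vz'}$. At good levels this gives $|x-\tilde x|\gtrsim4^{-j_k}$ and $|y-\tilde y|\gtrsim4^{-(J-j_k)}$. Passing to the convergents in $\Xi$ moves these points by at most $4^{-j_k-B}$ and $4^{-(J-j_k)-B}$ respectively. So $|\Xi|\gtrsim1$ on this event when $B$ is large, which proves the claim.

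\emph{Step 4: iteration.} Let $b_k(x)$ be $1$ if $j_k$ is good for $x$, and $1-c$ otherwise. Define $b_k^*(y)$ in the same way from the level $J-j_k$. Set $F_m=f$ and, for $k=m,\ldots,1$,
\[
F_{k-1}=\epsilon_k\,b_k\,b_k^*\ \EE_x\big[e^{i\Phi(x^{(k+1)},y^{(k-1)})}F_k\,\big|\,w_{j_k}(x)\big].
\]
Here the conditional expectation is taken in $x$ with $y$ fixed, $\epsilon_1=1$, and $\epsilon_k=e^{-i\Phi(x^{(k)},y^{(k-1)})}$ for $k\ge2$. For $k\ge1$, the function $F_k$ depends on $y$ only through $w_{J-j_k}(y)$. So Step 3 applies on each rectangle $S_u\times S_v$. It gives $\|F_{k-1}\|_2\le(1-c)\|F_k\|_2$ in $L^2(\mu\times\mu^*)$, because $b_kb_k^*\le1-c$ whenever a level is bad. Unwinding the recursion,
\[
\left|\iint fg\,e^{i\Psi}\prod_kb_kb_k^*\,d\mu\,d\mu^*\right|=\left|\iint gF_0\,d\mu\,d\mu^*\right|\le(1-c)^m.
\]
This bound holds for arbitrary $|f|,|g|\le1$. By \eqref{schur}, we may therefore replace $\Psi$ by $\Phi$ at the cost of a factor $\exp(4^{1-B}m)$.

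Now take $f,g$ as in Step 1, and apply the result to $f/\prod b_k$ and $g/\prod b_k^*$. Each is bounded by $(1-c)^{-m/4}$. The integral in the lemma is thus at most $(1-c)^{m/2}\exp(4^{1-B}m)$, which is at most $(1-c)^{m/4}$ if $B$ is large enough. Since $m\gtrsim\log|\xi|$, the lemma follows.
\end{proof}

\subsection{Smoothing words}
We now construct random words whose action is, up to an exponentially small error, a translation by a random variable with a density. The device of conditioning on separating blocks is borrowed from Bourgain and Dyatlov \cite{BD}.

\begin{proposition}\label{propsmooth}
For each $R>0$ there is $C\in\N$ with the following property. For every $L\in\N$ there are a finite set of words $\Gamma_L$, a number $\lambda_L\in[0,CL]$, and a random element $\gamma$ of $\Gamma_L$ such that:
\begin{itemize}
\item[(a)] Every $z\in\Gamma_L$ satisfies $|z|\le CL$, $|\ell(z)-\lambda_L|\le C$, and $C^{-1}\mu(z)\le\operatorname{Prob}(\gamma=z)\le C\mu(z)$.
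\item[(b)] For every $(s,y)$ there are a random point $(s^*,y^*)$ within $Ce^{-L}$ of $(s,y)\cdot\gamma$, and a finite $\sigma$-algebra $\mathcal S$ for which $y^*$ is measurable. Conditionally on $\mathcal S$, the variable $s^*$ has a density which is at most $C$ everywhere and at least $1/C$ on some interval of length $R$.
\end{itemize}
\end{proposition}

By (a) and \eqref{growth}, any word has $O(1)$ prefixes in $\Gamma_L$. Consequently $\mu(\bigcup_{z\in\Gamma_L}S_z)\gtrsim1$.

\begin{proof}
Let $\mathcal V$ be the set of words of the form $v=w_L(x)$ with $q(v)\le K2^L$ and $\mu(S_v\cap X)\ge\mu(v)/2>0$. Each of the two conditions discards measure at most $1/4$, so $\sum_{v\in\mathcal V}\mu(v)\ge1/2$. Define $\mathcal V^*$ in the same way from $\mu^*$ and $X^*$, and let $\mathcal U$ consist of the reversals of its elements. For a constant $M$ chosen below, put
\[
\gamma=z_0\,u_1v_1\,z_1\,u_2v_2\,z_2\cdots u_Mv_M\,z_M,
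\]
where the blocks $u_k\in\mathcal U$ and $v_k,z_k\in\mathcal V$ are independent, with probabilities proportional to $\mu(\cdot)$. Let $\Gamma_L$ be the set of values of $\gamma$. Every block has denominator in $[2^L,K2^L]$. So it has length $O(L)$, and once its starting position is known there are $O(1)$ choices for its end. Together with \eqref{renyi}, this proves (a) with $\lambda_L=(3M+1)L\log2$.

Given the blocks, choose independent points $\tilde x_k\in S_{v_k}\cap X$ and $\tilde y_k\in S_{\bar u_k}\cap X^*$ according to the normalized restrictions of $\mu$ and $\mu^*$. These points determine $v_k$ and $u_k$. Their laws have densities at most $4$ with respect to $\mu|_X$ and $\mu^*|_{X^*}$. Put
\begin{align*}
Y_k={}&\big[\ell(u_k)+\log(1+y(z_{k-1})x(u_k))\big]\\
&+\big[\ell(v_k)+\log(1+y(v_k)x(z_k))\big]+\log(1+\tilde x_k\tilde y_k),\\
s^*={}&s+\log(1+y\,x(z_0))+\sum_{k=0}^M\ell(z_k)+\sum_{k=1}^MY_k,\qquad y^*=y(z_M).
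\end{align*}
Applying \eqref{action} block by block shows that $(s^*,y^*)$ is within $O(M4^{-L})$ of $(s,y)\cdot\gamma$.

Let $\mathcal S=\sigma(z_0,\ldots,z_M)$, and condition on it. The $Y_k$ are then independent, and each ranges over an interval of bounded length. The two brackets in $Y_k$ are functions of $\tilde y_k$ and of $\tilde x_k$ respectively, so Lemma \ref{lembilinear} gives $|\EE e^{i\xi Y_k}|\lesssim(1+|\xi|)^{-\beta}$. By Fourier inversion, a sum of $M_0=\lceil3/\beta\rceil$ of the $Y_k$ has a bounded Lipschitz density, with uniform constants. Its support has bounded length, so the density is at least $c_1$ on an interval of length $c_1$, for a constant $c_1>0$.

Take $M=M_0M_1$, with $M_1\ge2$ and $M_1c_1>R$. The density of $s^*$ is bounded. It also dominates a translate of the $M_1$-fold convolution of $c_1\mathbf 1_{[0,c_1]}$, which is continuous and positive on $(0,M_1c_1)$. This proves (b).
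\end{proof}

\section{Pairs of large approximation coefficients}\label{secpair}

Once the past $(a_i)_{i<0}$ is fixed, the condition $\theta_0\ge t$ says that $x_0$ lies in an interval with left endpoint $0$. So it is decided by $a_0\cdots a_{j-1}$, except for at most one value of this word. Thus for each $j\ge0$,
\begin{equation}\label{hull}
A\subset\{\theta_0\ge t\}\subset A\cup B,\qquad A,B\in\sigma(a_i:i<j),\qquad\PP(B)\lesssim\rho^j,
\end{equation}
where $B$ is the event that $a_0\cdots a_{j-1}$ equals a word prescribed by the past.

\begin{proposition}\label{proppair}
For all $t,t'$ and all $k\ge0$,
\[
\PP(\theta_0\ge t,\ \theta_k\ge t')\lesssim\Delta(t)\Delta(t')+\rho^{k/4}\max\big(\Delta(t),\Delta(t')\big).
\]
\end{proposition}

\begin{proof}
We may assume $k\ge200$. Put $j=\lfloor k/2\rfloor$ and take $A,B$ from \eqref{hull}. Reversing time gives corresponding events $A',B'\in\sigma(a_i:i>k-j)$ for $\{\theta_k\ge t'\}$. By \eqref{qi}, the sets $A\cap A'$, $A\cap B'$, and $B\cap A'$ satisfy the required bound. With $t_0=\min(t,t')$, it remains to show that
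\[
E=\{\theta_0\ge t_0,\ \theta_k\ge t_0\}\cap B\cap B'\quad\text{satisfies}\quad\PP(E)\lesssim\rho^{k/4}\Delta(t_0).
\]
We may assume $\Delta(t_0)>0$, and we ignore null sets.

Let $b$ be the least letter with $\PP(a_0=b,\ \theta_0\ge t_0)>0$. Let $\Theta$ be the essential supremum of $x_1+y_0$, so that $b+\Theta\ge t_0$. If $a_0>b$ and $x_1+y_0\ge\Theta-1$, then $\theta_0\ge t_0$. The second condition has a fixed positive probability, so \eqref{qi} gives
\begin{equation}\label{bigletter}
\PP(a_0>b)\lesssim\Delta(t_0).
\end{equation}

Put $e_i=b$ for even $i$ and $e_i=\min I$ for odd $i$, and let $x_*=[0;e_1,e_2,\ldots]$. Note that $\mu(e_i)\gtrsim\mu(b)$ for all $i$. Call a position $n$ \emph{high} if $a_n>b$, or if for one of the two signs the first $i\ge1$ with $a_{n\pm i}\ne e_i$ has $a_{n\pm i}>b$. We divide $E$ into three parts.

\emph{Case 1: $0$ or $k$ is high.} Then some $a_i$ exceeds $b$, and the entries strictly between $i$ and the interval $[0,k]$, if there are any, spell one of two prescribed words. For fixed $i$ this has probability $O(\PP(a_0>b)\rho^{\operatorname{dist}(i,[0,k])})$. By \eqref{qi} we gain a further factor $O(\rho^j)$, from $B$ if $i\ge j$ and from $B'$ if $i<j$. Summing over $i$ and using \eqref{bigletter} gives $O(k\rho^j\Delta(t_0))$, which is enough.

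In the remaining cases $a_0=a_k=b$. Moreover $x_1$, $y_0$, $x_{k+1}$, and $y_k$ are all less than $x_*$. Indeed, each first departs from $e_1,e_2,\ldots$ by a larger entry at an odd place or a smaller entry at an even place.

\emph{Case 2: neither is high, and the first $i\ge1$ with $a_i\ne e_i$ is at most $k/4$.} Fix this $i$. Then $x_1$ lies to the left of $S_{e_1\cdots e_i}$, so the past lies in
\[
E_i=\{b+y_0+\min S_{e_1\cdots e_i}\ge t_0\}.
\]
If the past lies in $E_i$ and $a_0\cdots a_i=e_0\cdots e_i$, then $\theta_0\ge t_0$. Hence
\[
\Delta(t_0)\gtrsim\PP(E_i)\,\mu(e_0\cdots e_{i-1})\,\mu(b).
\]
On the part of $E$ under consideration, the past lies in $E_i$, we have $a_0\cdots a_{i-1}=e_0\cdots e_{i-1}$, the word $a_i\cdots a_{j-1}$ is prescribed by the past, and $a_k=b$. Its probability is therefore
\[
\lesssim\PP(E_i)\,\mu(e_0\cdots e_{i-1})\,\rho^{j-i}\mu(b)\lesssim\rho^{j-i}\Delta(t_0).
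\]
The sum over $i\le k/4$ is $O(\rho^{k/4}\Delta(t_0))$.

\emph{Case 3: neither is high, and $a_i=e_i$ for $0\le i\le k/4$.} If this case occurs, then $\varepsilon=b+2x_*-t_0$ is positive, and $y_0,x_{k+1}\in[x_*-\varepsilon,x_*)$. Let $d\ge1$ be least such that some irrational in $[x_*-\varepsilon,x_*)\cap(0,1)$ lies outside $S_{e_1\cdots e_d}$. Then $y_0,x_{k+1}\in S_w$, where $w=e_1\cdots e_{d-1}$. Since $e_0\cdots e_{36}$ has $19$ letters at even places, this case has probability
\begin{equation}\label{case3}
\lesssim\mu^*(w)\,\mu(e_0\cdots e_{\lfloor k/4\rfloor})\,\mu(w)\lesssim\rho^{k/4}\mu^*(w)\,\mu(w)\,\mu(b)^{19}.
\end{equation}

The point $G^dx_*$ is at distance at least $1/(3e_1e_2)$ from $\{0,1\}$. By the choice of $d$,
\[
\varepsilon\ge\frac{q(e_1\cdots e_d)^{-2}}{12e_1e_2}\ge\frac{q(e_1\cdots e_{d+2})^{-2}}{12}\ge\frac{64}{12}\,|S_{e_1\cdots e_{d+8}}|.
\]
So $\theta_0\ge t_0$ whenever $a_i=e_{|i|}$ for all $|i|\le d+8$. This gives $\Delta(t_0)\gtrsim\mu^*(w)\mu(w)\mu(b)^{19}$, and comparison with \eqref{case3} completes the proof.
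\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secmain}

We can now prove the main result.

\begin{theorem}\label{thmmain}
Let $\mu$ be a nonatomic R\'enyi measure with $\chi_\mu<\infty$, and let $\psi$ be admissible. Then $\mu(W(\psi))$ is $0$ or $1$ according as the series \eqref{series} converges or diverges.
\end{theorem}

\subsection{The convergence case}
We bound the expected number of approximations from an arbitrary starting point. This uniformity is needed again in the divergence case.

\begin{proposition}\label{propgreen}
For every threshold $\phi$ and every $(s,y)\in\R\times[0,1]$,
\[
\sum_w\mu(w)H\big((s,y)\cdot w\big)\lesssim1+\int_s^\infty\Delta(\phi(\sigma))\,d\sigma,
\]
where the sum is over all finite words.
\end{proposition}

\begin{proof}
Take $C$ from Proposition \ref{propsmooth} with $R=1$. For a large constant $C_1$ put
\[
\bar H(w)=\int_{-C_1}^{C_1}H\big(s+\ell(w)+h,\ y(w)\big)\,dh.
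\]
By stationarity, $\sum_{|w|=n}\mu(w)\bar H(w)=\EE\bar H(a_{-n}\cdots a_{-1})$. Replacing $y(a_{-n}\cdots a_{-1})$ by $y_0$ costs $O(\omega(n/2))$ by \eqref{Hcont}, which is summable. The intervals of integration for different $n$ have bounded overlap, and $\EE H(\sigma,y_0)\asymp\Delta(\phi(\sigma))$. Hence
\begin{equation}\label{averaged}
\sum_w\mu(w)\bar H(w)\lesssim1+\int_s^\infty\Delta(\phi(\sigma))\,d\sigma.
\end{equation}

To remove the averaging, we look inside $w$ for a smoothing word, settling for a shorter one after each failure. Let $N$ be a large power of $2$. For $1\le j\le N^{1/4}$ put
\[
L_j=\lfloor N/(4Cj^2)\rfloor,\qquad n_j=C(L_1+\cdots+L_{j-1}),
\]
so that $n_j+CL_j<N/2$. Say that \emph{trial $j$ succeeds} for a word if its first $n_j$ letters are followed by an element of $\Gamma_{L_j}$. The earlier trials are decided by the first $n_j$ letters. Given those letters, trial $j$ succeeds with probability at least some $c\in(0,1)$. So the set $\mathcal Z_j$ of words of length $n_j$ for which all earlier trials fail has total measure at most $(1-c)^{j-1}$.

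Consider the words with $N\le|w|<2N$. Those for which every trial fails contribute $O(N(1-c)^{N^{1/4}})$. Every other one has the form
\begin{equation}\label{uzv}
w=uzv,\qquad u\in\mathcal Z_j,\quad z\in\Gamma_{L_j},\quad N/2\le|v|<2N.
\end{equation}

Fix $j,u,v$, write $L=L_j$, and apply Proposition \ref{propsmooth}(b) at the point $(s,y)\cdot u$. Since $q(v)^{-2}\lesssim e^{-L}$, the point $(s,y)\cdot u\gamma v$ lies within some $\delta\asymp e^{-L}$ of $(s^{**},y(v))$, where
\[
s^{**}=s^*+\ell(v)+\log(1+y^*x(v)).
\]
The variable $s^{**}$ has a bounded density, and it lies within $O(1)$ of $s+\ell(uzv)$ for every $z\in\Gamma_L$. By \eqref{Hcont}, if $C_1$ is large enough,
\[
\EE H\big((s,y)\cdot u\gamma v\big)\le\EE H(s^{**}-\delta,y(v))+O(\omega(L))\lesssim\min_{z\in\Gamma_L}\bar H(uzv)+\omega(L).
\]
As $\mu(uzv)\asymp\mu(u)\mu(v)\operatorname{Prob}(\gamma=z)$, it follows that
\[
\sum_{z\in\Gamma_L}\mu(uzv)H\big((s,y)\cdot uzv\big)\lesssim\sum_{z\in\Gamma_L}\mu(uzv)\bar H(uzv)+\mu(u)\mu(v)\omega(L).
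\]

A word has $O(1)$ representations \eqref{uzv}, because $j$ must be its first successful trial. Summing over $j,u,v$, we find that the words with $N\le|w|<2N$ contribute
\[
\lesssim\sum_{N/2\le|w|<3N}\mu(w)\bar H(w)+N\sum_{j\ge1}(1-c)^j\omega\Big(\frac N{8Cj^2}\Big)+N(1-c)^{N^{1/4}}.
\]
Now sum over the powers of two $N$. The first term is handled by \eqref{averaged}, and the third has a finite sum. So does the second, since $\sum_NN\omega(N/(8Cj^2))\lesssim j^2\int_0^\infty\omega$. Words of bounded length contribute $O(1)$.
\end{proof}

Let $\phi$ be given by \eqref{phi}. The set where \eqref{hit} holds has measure comparable to $\sum_{|w|=n}\mu(w)H((0,0)\cdot w)$. If \eqref{series} converges, these measures are summable by \eqref{integral} and Proposition \ref{propgreen}. The Borel--Cantelli lemma and Lemma \ref{lemlegendre} give $\mu(W(\psi))=0$.

\subsection{A random starting point}
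By Lemma \ref{lemomega}(c), we can fix $R>4$ such that each closed interval of length $R-4$ in $[0,\infty)$ contains some $\log q_n$ with $\mu^*$-probability at least $1/2$. For a threshold $\phi$ and $T\ge1$, put
\[
\Sigma_T(\phi)=\int_T^{2T}\Delta(\phi(s))\,ds,
\]
and let $Z(\sigma)$ be the number of $n\ge0$ with $T\le\sigma+s_n\le2T$ and $\theta_n\ge\phi(\sigma+s_n)$.

\begin{proposition}\label{propsecond}
There is $c>0$ such that, for every interval $J\subset(-\infty,T/4]$ of length $R-2$,
\[
\int_J\PP(Z(\sigma)>0)\,d\sigma\ge c\min(1,\Sigma_T(\phi))-O(T\omega(T)).
\]
\end{proposition}

\begin{proof}
Take $J$ closed, and redefine $\phi=\infty$ on $(2T,\infty)$; it remains a threshold. Write $\Sigma=\Sigma_T(\phi)$ and $p(s)=\Delta(\phi(s))$. Let $\tilde s_n$ be the increment of the cocycle from time $-n$ to time $0$. It depends only on $y_0$, and $0\le\tilde s_n-\log q_n(y_0)\le1$. Put
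\[
\nu(s)=\#\{n\ge0:s-\tilde s_n\in J\}\lesssim1.
\]

\emph{First moment.} By stationarity and the substitution $s=\sigma+s_n$,
\[
\int_J\EE Z\,d\sigma=\int_T^{2T}\EE\big[\nu(s)\mathbf 1_{\{\theta_0\ge\phi(s)\}}\big]\,ds.
\]
Fix $s\in[T,2T]$ and $x_0$. Then $s-J=[r,r+R-2]$ with $r\ge3T/4$, and the condition $\theta_0\ge\phi(s)$ reads $y_0\ge\zeta$ for some $\zeta$. Up to a countable set, $\{y_0\ge\zeta\}$ is the disjoint union of the maximal cylinders $S_w$ which it contains.

If such a $w$ is nonempty, its parent cylinder contains $\zeta$. So there are at most two parents of each order. By Lemma \ref{lemomega}(a), the cylinders with $\ell(w)>T/2$ have total $\mu^*$-measure $O(\omega(T))$.

If $\ell(w)\le T/2$, then with conditional probability $\gtrsim1$ the word $w$ is followed by some $w'$ with $\ell(w)+\ell(w')\in[r,r+R-4]$. In that event $\tilde s_{|ww'|}\in s-J$, so $\nu(s)\ge1$. Integrating over $x_0$ and $s$, we obtain
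\begin{equation}\label{firstmoment}
\int_J\EE Z\,d\sigma\ge c'\,\Sigma-O(T\omega(T))
\end{equation}
for some $c'>0$.

\emph{Second moment.} The same substitution and the bound $\nu\lesssim1$ give
\[
\int_J\EE Z^2\,d\sigma\lesssim\sum_{k\ge0}\int_T^{2T}\PP\big(\theta_0\ge\phi(s),\ \theta_k\ge\phi(s+s_k)\big)\,ds.
\]
We split the right side into three parts.

(i) \emph{The part with $\rho^k\le p(s)$.} For fixed $s$, let $j$ be the least such $k$. By \eqref{hull}, $\{\theta_0\ge\phi(s)\}$ is contained in an event of $\sigma(a_i:i<j)$ which has probability $O(p(s))$. Condition on this $\sigma$-algebra. By \eqref{qi} and Proposition \ref{propgreen}, applied at $(s+s_j,y_j)$, the expected number of $k\ge j$ with $\theta_k\ge\phi(s+s_k)$ is $O(1+\Sigma)$. This part is $O(\Sigma(1+\Sigma))$.

(ii) \emph{The part with $p(s)<\rho^k$ and $\phi(s+s_k)\ge\phi(s)$.} Here both $\theta_0$ and $\theta_k$ are at least $\phi(s)$. By Proposition \ref{proppair} the probability is $O(\rho^{k/4}p(s))$. This part is $O(\Sigma)$.

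(iii) \emph{The part with $p(s)<\rho^k$ and $\phi(s+s_k)<\phi(s)$.} Let $t_k=\inf\{t:\Delta(t)<\rho^k\}$, so that $\Delta(t_k)\le\rho^k$ by continuity. For each two-sided sequence substitute $s'=s+s_k$, which lies in $[T,2T]$. By Proposition \ref{proppair}, the $k$th term is at most
\[
\int_T^{2T}\PP\big(\theta_0\ge\max(t_k,\phi(s')),\ \theta_k\ge\phi(s')\big)\,ds'\lesssim\rho^{k/4}\Sigma.
\]
This part is also $O(\Sigma)$.

Thus $\int_J\EE Z^2\,d\sigma\lesssim\Sigma(1+\Sigma)$. If $\Sigma$ exceeds a large multiple of $T\omega(T)$, then \eqref{firstmoment} and the Cauchy--Schwarz inequality give $\int_J\PP(Z>0)\,d\sigma\gtrsim\Sigma/(1+\Sigma)$. Otherwise the assertion is trivial.
\end{proof}

\subsection{The divergence case}
Let $\phi$ be given by \eqref{phi}, and suppose that \eqref{series} diverges. For a large power of two $T$, let $E_T$ be the set of $x$ which satisfy \eqref{hit} for some $n$ with $T-1\le\log q_n\le2T$. Take $C$ from Proposition \ref{propsmooth}, for the $R$ fixed above, and put $L=\lfloor T/(16C)\rfloor$. We claim that there is $c>0$ such that
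\begin{equation}\label{conditional}
\mu(E_T\mid S_u)\ge c\min(1,\Sigma_T(\phi))-O(T\omega(L))
\end{equation}
whenever $\mu(u)>0$ and $\ell(u)\le T/8$.

Apply Proposition \ref{propsmooth}(b) at $(0,0)\cdot u$. Then $s^*\le T/4$ for large $T$. Take a two-sided sequence with law $\PP$, independent of everything in that proposition. By part (a) and \eqref{renyi}, the law of the point $g_{u\gamma}(x_0)$ is at most a constant times $\mu(\cdot\mid S_u)$. With $\delta=C_2e^{-L}$ for a large constant $C_2$, put
\[
\sigma=s^*+\log\frac{1+y^*x_0}{1+y_0x_0}+\delta,\qquad\tilde\phi=e^{(2\kappa+1)\delta}\phi.
\]

Suppose that $T\le\sigma+s_n\le2T$ and $\theta_n\ge\tilde\phi(\sigma+s_n)$. The word $w=a_0\cdots a_{n-1}$ has $\ell(w)\ge T/2$, so $|x(w)-x_0|\le q(w)^{-2}\le e^{-L}$. By \eqref{action}, if $C_2$ is large enough,
\[
0\le\sigma+s_n-\ell(u\gamma w)\le2\delta,\qquad|y(u\gamma w)-y_n|\le\delta.
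\]
Consequently
\[
1/x_n+y(u\gamma w)\ge e^{-\delta}\theta_n\ge e^{2\kappa\delta}\phi(\sigma+s_n)\ge\phi(\ell(u\gamma w)),
\]
so $g_{u\gamma}(x_0)\in E_T$.

Now $|\sigma-s^*|<1$, and $\sigma-s^*$ is determined by $\mathcal S$ and the two-sided sequence. Given both, $\sigma$ therefore has density at least $1/C$ on an interval $J\subset(-\infty,T/4]$ of length $R-2$, which depends only on $\mathcal S$. Apply Proposition \ref{propsecond} to $\tilde\phi$, and note that $\Sigma_T(\tilde\phi)\ge\Sigma_T(\phi)-O(T\omega(L))$ by \eqref{Deltacont}. This proves \eqref{conditional}.

Let $\tilde E_T$ be the set of numbers which share their first $7T$ entries with a point of $E_T$. The indices $n$ in the definition of $E_T$ are at most $6T$. Given the first $n$ entries, \eqref{hit} is decided by the next $T$ entries, except for at most one word. Hence $\mu(\tilde E_T\setminus E_T)\lesssim T\rho^T$, which is summable. It thus suffices to show that almost every $x$ lies in infinitely many $\tilde E_T$.

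By the ergodic theorem there is $\Lambda$ such that almost surely $\log q_n\le\Lambda n$ for large $n$. Fix $r\in\N$ with $2^r\ge56\Lambda$. By \eqref{integral} there is $r_0$ such that $\sum_i\min(1,\Sigma_{T_i}(\phi))=\infty$, where $T_i=2^{ri+r_0}$. Let $\mathcal F_i$ be generated by the first $7T_i$ entries, so that $\tilde E_{T_i}\in\mathcal F_i$. Almost surely $\log q_{7T_{i-1}}\le T_i/8$ for large $i$, so \eqref{conditional} applies. Its error terms are summable over $i$ because $\omega$ is nonincreasing and integrable. Therefore
\[
\sum_i\mu(\tilde E_{T_i}\mid\mathcal F_{i-1})=\infty\quad\text{almost surely.}
\]
By L\'evy's extension of the Borel--Cantelli lemma \cite[\S12.15]{Wil}, adapted events almost surely occur infinitely often where this sum diverges. Hence $\mu(W(\psi))=1$, and Theorem \ref{thmmain} is proved. \qed

\section{Proof of Theorem \ref{thmsharp}}\label{secsharp}

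Finally we show what happens when the Lyapunov exponent is infinite.

\begin{theorem}\label{thmsharp}
\textup{(a)} For every R\'enyi measure with $\chi_\mu=\infty$ there is $\psi$, with $q^2\psi(q)$ nonincreasing, such that \eqref{series} diverges and $\mu(W(\psi))=0$.

\textup{(b)} There are a Bernoulli measure $\mu$ and a function $\psi$, with $q\psi(q)$ nonincreasing, such that $\mu(W(\psi))=1/2$.
\end{theorem}

\subsection{Failure of the series test}
The alphabet is infinite, so $\Delta(t)>0$ for all $t$. Ergodicity, \eqref{qi}, and \eqref{rho} still hold, and now $\frac1n\log q_n\to\infty$ almost surely.

If $\vartheta_n(x_0)\ge t>\theta_n$, then $a_n>t-2$ and $t-1/x_n\in S_{a_{n-1}\cdots a_0}$. Given $x_n$, the latter leaves at most two possibilities for $a_0\cdots a_{n-1}$. So
\[
\mu(\vartheta_n\ge t)\le\Delta(t)+O\big(\min(\rho^n,\PP(a_0>t-2))\big),
\]
and the sum over $n$ of the error terms tends to $0$ as $t\to\infty$. Put $T=1/\Delta(t)$. For each $\varepsilon>0$,
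\[
\mu\big(\exists n:\ \log q_n\le T,\ \vartheta_n\ge t\big)\le\mu\big(\log q_{\lfloor\varepsilon T\rfloor}\le T\big)+\varepsilon+o(1)=\varepsilon+o(1).
\]
Thus the left side tends to $0$.

Choose $2<t_1<t_2<\cdots$ so that this probability is at most $2^{-j}$ for $t=t_j$, and so that $T_j=1/\Delta(t_j)$ satisfies $T_j\ge2T_{j-1}+4$, with $T_0=0$. Put $\psi(q)=1/(t_jq^2)$ for $T_{j-1}\le\log q<T_j$. Each of these ranges contributes at least $1/2$ to \eqref{series}. But $\mu(W(\psi))=0$ by Legendre's theorem and the Borel--Cantelli lemma. This proves (a).

\subsection{Constructing the Bernoulli measure}
For (b) we arrange that certain denominators determine the words which produced them, up to reversal. The function $\psi$ can then detect the first entry of $x$.

The alphabet consists of $d_0=2$ and, for each $k\ge1$, a finite set $M_k$ and a letter $d_k$, with $d_{k-1}<\min M_k$ and $\max M_k<d_k$. Let $\varepsilon_j=c\,2^{-3^j}$, normalized so that $\sum_{j\ge1}\varepsilon_j=1/2$. Give the letter $2$ probability $1/2$ and the letter $d_k$ probability $\varepsilon_{2k}$. Put $N_k=\lceil k^2/\varepsilon_{2k}\rceil$. Let $M_k$ have $k^2N_k^2$ elements, which share the probability $\varepsilon_{2k-1}$ equally.

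The numerical values are chosen recursively. Given the letters up to $d_{k-1}$, regard the elements of $M_k$ as indeterminates. For a word $w$ of length at most $N_k$ in all these letters, $q(w)$ is then a polynomial, the continuant of $w$. There are finitely many such polynomials. Assign distinct integers greater than $d_{k-1}$ to the indeterminates, in such a way that distinct polynomials take distinct values. Then choose $d_k$ with $d_k>2q(w)+4$ for all these words $w$.

Let $\mathcal T_k$ be the set of those words in which no element of $M_k$ is repeated and some two adjacent letters belong to $M_k$.

\begin{lemma}\label{lemdecode}
If $w,w'\in\mathcal T_k$ and $q(w)=q(w')$, then $w'=w$ or $w'=\bar w$.
\end{lemma}
\begin{proof}
The two continuants agree as polynomials. Write $w=uABv$ with $A,B\in M_k$. Keep $A$ and $B$ as indeterminates, and substitute the values of the others. Both $A$ and $B$ must occur in $w'$, so after reversing $w'$ if necessary we have $w'=u'AzBv'$. The continuant identities give
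\begin{align*}
\frac{q(w)}{q(u)q(v)}&=(A+y(u))(B+x(v))+1,\\
\frac{q(w')}{q(u')q(z)q(v')}&=(A+y(u')+x(z))(B+y(z)+x(v'))+\frac{(-1)^{|z|}}{q(z)^2}.
\end{align*}
Comparing coefficients, we find $y(u)=y(u')+x(z)$, $x(v)=y(z)+x(v')$, and $q(z)=1$. All letters are at least $2$, so $z$ is empty, and then $u=u'$ and $v=v'$.
\end{proof}

For $\mu$-typical $x$, let $W_k$ be the word preceding the first occurrence of $d_k$.

\begin{lemma}\label{lemtypical}
Almost surely $W_k\in\mathcal T_k$ for all large $k$.
\end{lemma}
\begin{proof}
A letter larger than $d_k$ occurs in $W_k$ with probability at most $\sum_{j>2k}\varepsilon_j/\varepsilon_{2k}$. The probability that $|W_k|>N_k$ is at most $k^{-2}$. So is the probability that an element of $M_k$ is repeated among the first $N_k$ entries. Finally, group the entries into consecutive pairs. A pair containing $d_k$ precedes the first pair from $M_k\times M_k$ with probability at most $2\varepsilon_{2k}/\varepsilon_{2k-1}^2$. All four bounds are summable in $k$.
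\end{proof}

\subsection{Constructing $\psi$}
Let $Q_k$ be the set of numbers $q(w)$, where $w\in\mathcal T_k$ begins and ends with $2$. For $d_{k-1}/2\le q<d_k/2$ put
\[
\psi(q)=\begin{cases}1/(d_kq^2)&\text{if }q\in Q_k,\\ 1/((d_k+2)q^2)&\text{otherwise.}\end{cases}
\]
In this range $(q+1)d_k\ge q(d_k+2)$, and also $d_{k+1}\ge d_k+2$. So $q\psi(q)$ is nonincreasing. Since $q^2\psi(q)<1/2$, only convergents can be $\psi$-approximations.

Suppose that $W_k\in\mathcal T_k$. Then $d_{k-1}<q(W_k)<d_k/2-2$, and every $n$ with $d_{k-1}/2\le q_n<d_k/2$ has $n\le|W_k|$. If $n<|W_k|$, then $\vartheta_n<a_n+2<d_k$, so $p_n/q_n$ is not a $\psi$-approximation. If $n=|W_k|$, then $d_k<\vartheta_n<d_k+2$, so $p_n/q_n$ is a $\psi$-approximation exactly when $q(W_k)\in Q_k$. By Lemma \ref{lemdecode}, this means that $W_k$ begins and ends with $2$.

Each $W_k$ ends with $2$ with probability $1/2$. That this happens for infinitely many $k$ is a tail event of probability at least $1/2$, hence of probability $1$. By Lemma \ref{lemtypical}, $W(\psi)$ therefore agrees up to a null set with $\{a_0=2\}$, which has measure $1/2$. This proves (b). \qed

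\begin{thebibliography}{99}

\bibitem{AN} J. Aaronson and H. Nakada, \emph{Extravagance, irrationality and Diophantine approximation}, arXiv:2409.19393.

\bibitem{BLT} A. Backus, J. Leng, and Z. Tao, \emph{The fractal uncertainty principle via Dolgopyat's method in higher dimensions}, arXiv:2302.11708.

\bibitem{BHZ} T. B\'enard, W. He, and H. Zhang, \emph{Khintchine dichotomy for self-similar measures}, arXiv:2409.08061.

\bibitem{BJW} W. Bosma, H. Jager, and F. Wiedijk, \emph{Some metrical observations on the approximation by continued fractions}, Indag. Math. \textbf{45} (1983), 281--299.

\bibitem{BD} J. Bourgain and S. Dyatlov, \emph{Fourier dimension and spectral gaps for hyperbolic surfaces}, Geom. Funct. Anal. \textbf{27} (2017), 744--771.

\bibitem{CK} N. Chernov and D. Kleinbock, \emph{Dynamical Borel--Cantelli lemmas for Gibbs measures}, Israel J. Math. \textbf{122} (2001), 1--27.

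\bibitem{Dol} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. \textbf{147} (1998), 357--390.

\bibitem{DS} R. J. Duffin and A. C. Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. \textbf{8} (1941), 243--255.

\bibitem{DJ} S. Dyatlov and L. Jin, \emph{Dolgopyat's method and the fractal uncertainty principle}, Anal. PDE \textbf{11} (2018), 1457--1485.

\bibitem{FSU} L. Fishman, D. Simmons, and M. Urba\'nski, \emph{Diophantine properties of measures invariant with respect to the Gauss map}, J. Anal. Math. \textbf{122} (2014), 289--315; arXiv:1208.2088.

\bibitem{Khi} A. Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem{KLW} D. Kleinbock, E. Lindenstrauss, and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. \textbf{10} (2004), 479--523.

\bibitem{Wil} D. Williams, \emph{Probability with martingales}, Cambridge University Press, 1991.

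\end{thebibliography}

\end{document}
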